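\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Cset}{\mathbb{C}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\rc}{\check{r}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}
\title[Triangular Poisson Lie Groups without Reduction]
{Symplectic Leaves of Triangular Poisson Lie Groups \\
without Symplectic Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53D17; Secondary 17B62, 53D20}

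\begin{abstract}
We give a short proof of the theorem of Hodges and Yakimov that describes the
symplectic leaves of an arbitrary real or complex triangular Poisson Lie group.
Symplectic reduction is replaced by the fact that linear forms on two subspaces
have a common extension exactly when they agree on the intersection. The proof
starts from the definition of a leaf and uses no theorem of symplectic
geometry. The method is illustrated on the Jordanian structure on $SL(2)$.
\end{abstract}
\maketitle

\section{Introduction}
\label{s1}

Let $G$ be a real or complex Lie group with Lie algebra $\g$, and let
$r \in \g \wedge \g \subset \g \otimes \g$ solve the classical Yang--Baxter
equation. Writing left and right translations of tensors as products, the
triangular Poisson structure attached to $r$ is
\begin{equation}
\label{pi}
\pi_r(g) = g\,r - r\,g \in \wedge^2 T_g G .
\end{equation}

The leaves of a Poisson Lie group are of interest as phase spaces of integrable
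systems and as classical counterparts of primitive ideals. They are the orbits
of the local dressing action of Semenov-Tian-Shansky \cite{STS}, but these
orbits still have to be found. Xu \cite{X} used reduction to study Poisson
structures that come from triangular $r$-matrices and group actions. For
$\pi_r$, Diatta and Medina \cite{DM} studied the leaves when $r$ is
nondegenerate, and Hodges and Yakimov \cite{HY} found them for all $G$ and $r$
by Marsden--Weinstein--Meyer reduction \cite{MW, M}. The purpose of this note is
to give an elementary proof of the latter result.

We recall the objects that enter its statement. Put
$\rc(\xi) = (\xi \otimes \Id) r$ for $\xi \in \g^*$, and $\p = \rc(\g^*)$. By
skew-symmetry $\rc$ induces an isomorphism $\p^* \to \p$. Its inverse is denoted
by $\rc^{-1}$, so that $\rc^{-1}(\rc(\xi)) = \xi|_\p$. The Yang--Baxter equation
says that $\p$ is a subalgebra and that $\rc^{-1} \colon \p \to \p^*$ is a
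1-cocycle, i.e.\ $\p$ is quasi-Frobenius \cite[Section 3.1.D]{CP}. Let
$P \subset G$ be the connected, possibly nonclosed, subgroup with Lie algebra
$\p$. Let $\tP \to P$ be any connected cover, for instance the universal one,
on which $\rc^{-1}$ integrates to a cocycle $\B \colon \tP \to \p^*$:
\begin{equation}
\label{B}
\B(p p') = \B(p) + \Ad_p^* \B(p'), \qquad d_e \B = \rc^{-1}.
\end{equation}
Here $\Ad_p^* \xi = \xi \circ \Ad_{p^{-1}}$. Elements of $\tP$ act on $G$, $\g$
and $\g^*$ through their images in $P$, and we omit the covering map from the
notation.

Set $Q = \tP \times \tP$. For $t \in G$ let $\p_t = \p \cap \Ad_t \p$, and define
\begin{align}
\label{nu}
&\nu_t \colon Q \to G, && \nu_t(p_1, p_2) = p_1^{-1} t p_2, \\
\label{J}
&J_t \colon Q \to \p_t^*, &&
\langle J_t(p_1, p_2), x \rangle =
\langle \B(p_2), \Ad_{t^{-1}} x \rangle - \langle \B(p_1), x \rangle .
\end{align}
Formula \eqref{J} is \cite[(1.5)]{HY} evaluated on $x \in \p_t$. The double coset
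$PtP = \nu_t(Q)$ is an orbit of a right action of $Q$. It is therefore an
immersed submanifold of $G$, onto which $\nu_t$ is a submersion. The stabilizer
of $t$ is
\[
\tP_t = \{ (k_1, k_2) \in Q \mid k_1 t = t k_2 \}.
\]
For $k = (k_1, k_2) \in \tP_t$ the map $\Ad_{k_1}$ preserves $\p$ and
$\Ad_t \p$, hence $\p_t$. With $\B_t = J_t|_{\tP_t}$, the $\B_t$-twisted
coadjoint action of $\tP_t$ on $\p_t^*$ is
\[
k * \mu = \Ad_{k_1}^* \mu + \B_t(k).
\]

\begin{theorem}[{Hodges--Yakimov \cite[Theorem 1.1]{HY}}]
\label{main}
Every double coset $PtP$ is a Poisson submanifold of $(G, \pi_r)$, and the
symplectic leaves of $G$ are exactly the symplectic leaves of these
submanifolds. The leaves of $PtP$ are the connected components of the spaces
\[
M_\Orb = \nu_t(J_t^{-1}(\Orb)),
\]
where $\Orb$ runs over the orbits of the $\B_t$-twisted coadjoint action of
$\tP_t$ on $\p_t^*$.
\end{theorem}

In \cite{HY} the $M_\Orb$ arise as reduced spaces, and we give them the usual
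topology of such spaces. This is the quotient topology for the surjection
$\nu_t \colon J_t^{-1}(\mu) \to M_\Orb$, where $\mu$ is any point of $\Orb$. It
agrees with the topology induced from $PtP$ when $\Orb$ is locally closed
(Remark \ref{top}). With the induced topology the statement would be false in
general (Example \ref{dense}).

The proof in \cite{HY} runs as follows. A lemma on partitions of Poisson
manifolds shows that the double cosets are unions of leaves. The group $Q$ is
given a left invariant symplectic form for which $\nu_t$ is Poisson. A criterion
for left translations to be weakly Hamiltonian shows that $J_t$ is a moment map.
Finally, the description of the leaves of a Poisson quotient by reduction is
quoted, in a version that allows nonequivariant moment maps and disconnected
groups.

We need none of these steps. We use $\B$ as a system of local coordinates on each
factor of $Q$. In these coordinates $J_t$ is linear, and the Hamiltonian
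directions of $\pi_r$ lift to a constant subspace, which is its kernel. It
follows that the leaves in $PtP$ are the images of the connected components of
the fibers of $J_t$ (Proposition \ref{leaves}). The group $\tP_t$ and its
twisted action are not involved in this. They serve only to show that the fibers
over the points of one orbit have the same image.

Several ingredients are borrowed. The maps $\nu_t$ and $J_t$ are those of
\cite{HY}. That $\B$ gives local coordinates is well known: it is the developing
map of the affine structure of a symplectic Lie group, see
\cite[Section 4]{DM}. Lifting a trajectory by solving an equation in a Lie group
is the classical method of reconstruction \cite[Section 4.3]{AM}. Sweeping out
the components of a level set by flows is the point of view of Ortega and Ratiu
\cite[Section 3]{OR}. Indeed, the vector fields $Y_f$ below are the Hamiltonian
vector fields of the functions $f \circ \nu_t$ for the symplectic form of
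\cite{HY}, although we never use this. What we add is Lemma \ref{exact}, which
obtains everything needed about these vector fields from linear algebra.

Lemma \ref{exact} is proved in Section \ref{s2} and Theorem \ref{main} in
Section \ref{s3}. Section \ref{s4} contains examples and is not used in the
proof.

\section{The quasi-Frobenius cocycle and an exact sequence}
\label{s2}

The product notation is also used for covectors. For $\alpha \in T_g^* G$ and
$a, b \in G$, the covector $a \alpha b \in T_{agb}^* G$ is defined by
$\langle a \alpha b, a v b \rangle = \langle \alpha, v \rangle$ for
$v \in T_g G$. In particular $\Ad_a^* \xi = a \xi a^{-1}$ for $\xi \in \g^*$.
Contracting \eqref{pi} with $\alpha$ gives
\begin{equation}
\label{sharp}
\pi_r^\sharp(\alpha) = g \, \rc(g^{-1} \alpha) - \rc(\alpha g^{-1}) \, g .
\end{equation}
Fix $t \in G$. For $q = (p_1, p_2) \in Q$ and $g = \nu_t(q)$, we lift the two
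terms of \eqref{sharp} to the two factors of $Q$:
\[
Y_q \colon T_g^* G \to T_q Q, \qquad
Y_q(\alpha) = \bigl( p_1 \, \rc(\alpha g^{-1}), \; p_2 \, \rc(g^{-1} \alpha) \bigr).
\]

\begin{lemma}
\label{exact}
We have $d_q \nu_t \circ Y_q = \pi_r^\sharp$, and the following sequence is
exact:
\begin{equation}
\label{seq}
T_g^* G \xrightarrow{\; Y_q \;} T_q Q \xrightarrow{\; d_q J_t \;} \p_t^*
\longrightarrow 0 .
\end{equation}
\end{lemma}

\begin{proof}
The first claim holds because $d_q \nu_t (p_1 x_1, p_2 x_2) = g x_2 - x_1 g$ for
$x_1, x_2 \in \p$. For the second, consider
\[
\Phi \colon Q \to \p^* \oplus (\Ad_t \p)^*, \qquad
\Phi(p_1, p_2) = \bigl( \B(p_1), \; \B(p_2) \circ \Ad_{t^{-1}} \bigr).
\]
Then $J_t = \delta \circ \Phi$, where
$\delta(\xi_1, \xi_2) = \xi_2|_{\p_t} - \xi_1|_{\p_t}$. Differentiating \eqref{B}
at $p' = e$ gives $d_p \B(p x) = \Ad_p^* \rc^{-1}(x)$ for $x \in \p$. Hence
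$d_q \Phi$ is invertible, and
\[
d_q \Phi (Y_q(\alpha)) =
\bigl( \Ad_{p_1}^* (\alpha g^{-1}) |_{\p}, \;
\Ad_{t p_2}^* (g^{-1} \alpha) |_{\Ad_t \p} \bigr).
\]
Since $p_1 g = t p_2$, the two elements of $\g^*$ that are being restricted are
both equal to $\zeta = p_1 \alpha \, p_2^{-1} t^{-1}$. So the isomorphisms
$\alpha \mapsto \zeta$ and $d_q \Phi$ turn \eqref{seq} into
\[
\g^* \xrightarrow{\ \text{restriction}\ } \p^* \oplus (\Ad_t \p)^*
\xrightarrow{\; \delta \;} (\p \cap \Ad_t \p)^* \longrightarrow 0 .
\]
This sequence is exact. Indeed, $\delta$ is onto, and linear forms on two
subspaces of $\g$ have a common extension to $\g$ if and only if they agree on
the intersection.
\end{proof}

\section{Symplectic leaves and double cosets}
\label{s3}

A function $f$ on an open subset of $G$ has the Hamiltonian vector field
$X_f = \pi_r^\sharp(df)$. By definition, two points lie in the same symplectic
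leaf if they can be joined by finitely many arcs of integral curves of such
fields. In the complex case $f$ is holomorphic. Time can still be taken to be
real, because $X_{\lambda f} = \lambda X_f$ for $\lambda \in \Cset$.

By Lemma \ref{exact} the map $J_t$ is a submersion, so its fibers are closed
submanifolds of $Q$. For $f$ defined on $U \subset G$, consider the vector field
$Y_f(q) = Y_q(d_{\nu_t(q)} f)$ on $\nu_t^{-1}(U)$. The lemma also gives:
\begin{enumerate}
\item[(a)] $\nu_t$ maps integral curves of $Y_f$ to integral curves of $X_f$;
\item[(b)] the fields $Y_f$ are tangent to the fibers of $J_t$, and every vector
tangent to a fiber is a value of one of them.
\end{enumerate}

\begin{proposition}
\label{leaves}
If $C$ is a connected component of a fiber of $J_t$, then $\nu_t(C)$ is a
symplectic leaf of $(G, \pi_r)$.
\end{proposition}

\begin{proof}
Let $q \in C$. By (b) there are fields $Y_{f_1}, \dots, Y_{f_n}$ whose values at
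$q$ form a real basis of $T_q C$. Let $\phi^1, \dots, \phi^n$ be their local
flows. By the inverse function theorem the points
$\phi^1_{s_1} \circ \dots \circ \phi^n_{s_n}(q)$, for small $s_i$, fill a
neighborhood of $q$ in $C$. By (a), $\nu_t$ maps this neighborhood into the leaf
of $\nu_t(q)$. As $C$ is connected, $\nu_t(C)$ lies in a single leaf.

It remains to show that an integral curve $g(s)$, $0 \le s \le 1$, of a field
$X_f$ stays in $\nu_t(C)$ if $g(0) = \nu_t(q)$ with $q \in C$. Put
$\alpha(s) = d_{g(s)} f$. By \eqref{sharp},
\[
\dot g = g x_2 - x_1 g, \qquad \text{where} \quad
x_1 = \rc(\alpha g^{-1}), \quad x_2 = \rc(g^{-1} \alpha)
\]
are curves in $\p$. Solve $\dot p_i = p_i x_i$ in $\tP$ with
$(p_1(0), p_2(0)) = q$. The solutions exist on all of $[0,1]$, since left
translates of solutions are solutions and so the local existence time is
uniform. Now
\[
\frac{d}{ds} \bigl( p_1 g p_2^{-1} \bigr) =
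p_1 ( x_1 g + \dot g - g x_2 ) p_2^{-1} = 0 .
\]
Thus $p_1 g p_2^{-1} = t$, that is $g = \nu_t(p_1, p_2)$, for all $s$. The
equations for the $p_i$ now say that $(p_1, p_2)$ is an integral curve of $Y_f$.
By (b) it stays in $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{leaves}, $PtP = \nu_t(Q)$ is a union of leaves of $G$, namely
of the sets $\nu_t(C)$. It is a Poisson submanifold because
$\pi_r^\sharp = d_q \nu_t \circ Y_q$ takes values in its tangent spaces. The
lifting above shows that an integral curve of $X_f$ starting in $PtP$ is a smooth
curve in that manifold, hence a Hamiltonian curve for $f|_{PtP}$. Conversely,
every function on $PtP$ is locally such a restriction. So the leaves of $PtP$ are
the leaves of $G$ that it contains.

Let $k \in \tP_t$, $q = (p_1, p_2) \in Q$ and $x \in \p_t$. From \eqref{B} and
$k_1 t = t k_2$ we get $\nu_t(kq) = \nu_t(q)$ and
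\begin{align*}
\langle J_t(kq) - J_t(k), x \rangle
&= \langle \B(p_2), \Ad_{k_2^{-1} t^{-1}} x \rangle
 - \langle \B(p_1), \Ad_{k_1^{-1}} x \rangle \\
&= \langle J_t(q), \Ad_{k_1^{-1}} x \rangle .
\end{align*}
In other words $J_t(kq) = k * J_t(q)$. (For $q \in \tP_t$ this also confirms that
$*$ is an action.) Left translation by $k$ is therefore a homeomorphism
$J_t^{-1}(\mu) \to J_t^{-1}(k * \mu)$ that preserves $\nu_t$. Hence
$M_\Orb = \nu_t(J_t^{-1}(\mu))$ for every $\mu \in \Orb$, and the quotient
topology does not depend on $\mu$.

Thus $M_\Orb$ is the union of the leaves $\nu_t(C)$, where $C$ runs over the
components of $J_t^{-1}(\mu)$. Each of these leaves is connected. Each is also
open in $M_\Orb$, because its preimage in the manifold $J_t^{-1}(\mu)$ is a union
of components. Distinct leaves are disjoint, so they are the connected components
of $M_\Orb$. Every leaf of $PtP$ occurs, since the $M_\Orb$ cover $PtP$.
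\end{proof}

\begin{remark}
\label{top}
If $\Orb$ is locally closed in $\p_t^*$, then the topology of $M_\Orb$ is the one
induced from the manifold $PtP$. It is at least as fine, since $\nu_t$ is
continuous. Conversely, let $g_n \in M_\Orb$ converge in $PtP$ to $\nu_t(q)$,
where $J_t(q) = \mu \in \Orb$. As $\nu_t$ is a submersion onto $PtP$, we can write
$g_n = \nu_t(q_n)$ with $q_n \to q$. The fibers of $\nu_t$ are the left
$\tP_t$-orbits, so $J_t(q_n) \in \Orb$. Since $\Orb$ is locally compact, the orbit
map $\tP_t \to \Orb$ is open by Baire's theorem. Hence $J_t(q_n) = k_n * \mu$ with
$k_n \to e$. Then $k_n^{-1} q_n \to q$ in $J_t^{-1}(\mu)$, and so
$g_n \to \nu_t(q)$ in $M_\Orb$.
\end{remark}

\section{The Jordanian structure on $SL(2)$}
\label{s4}

We first recover the leaves found in \cite[Section 4]{HY} directly from
Proposition \ref{leaves}. Let $G = SL(2, \Cset)$ and
$r = E \wedge H = E \otimes H - H \otimes E$, where $E, F, H$ is the standard
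basis of $\g$. We may take $\tP = P$ to be the group $P_0$ of upper triangular
matrices, with the cocycle
\begin{equation}
\label{jord}
\B_0 \begin{pmatrix} a & b \\ 0 & a^{-1} \end{pmatrix}
= \frac{1 - a^{-2}}{2} \, E^* - \frac{b}{a} \, H^* .
\end{equation}
Let $a_i, b_i$ denote the entries of $p_i \in P_0$. There are two double cosets.

For $t = e$ the fibers of $J_t$ are given by
\[
a_1^{-2} - a_2^{-2} = m, \qquad b_2/a_2 - b_1/a_1 = \lambda,
\qquad m, \lambda \in \Cset .
\]
If $m = 0$ there are two components, $a_2 = \pm a_1$. They map to the one-point
leaves
$\pm \left( \begin{smallmatrix} 1 & \lambda \\ 0 & 1 \end{smallmatrix} \right)$.
If $m \neq 0$ the fiber is connected. It maps onto the rest of $P_0$, which is
thus a single leaf.

For $t = \left( \begin{smallmatrix} 0 & 1 \\ -1 & 0 \end{smallmatrix} \right)$ we
have $\p_t = \Cset H$, and
\[
\langle J_t(p_1, p_2), H \rangle = \frac{b_1}{a_1} + \frac{b_2}{a_2}
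= \frac{g_{22} - g_{11}}{g_{21}}, \qquad \text{where } g = p_1^{-1} t p_2 .
\]
The fibers are connected. So the leaves in the open cell $g_{21} \neq 0$ are the
level sets of $(g_{22} - g_{11})/g_{21}$.

The disconnected fibers just found lead to an example in which the topology on
$M_\Orb$ matters.

\begin{example}
\label{dense}
Regard $SL(2, \Cset)$ as a real group. Then $\mathrm{Re}\, \B_0$ is a cocycle on
$P_0$ with values in the real dual of its Lie algebra. Its derivative at $e$ is
a skew-symmetric isomorphism, so it is $\rc_1^{-1}$ for a real solution $r_1$ of
the Yang--Baxter equation.

Let $T = \Rset^3/\Zset^3$, and let $u, v, w$ be a basis of $\Rset^3$ such that the
coordinates of $u$ are rationally independent. The subgroup
$U = \exp(\Rset u)$ is dense in $T$ and torsion free. Let $c \in T$ have order
two, and let $h$ span $\mathfrak{so}(2) \subset \mathfrak{so}(3)$. Put
$r_2 = u \wedge h + v \wedge w$ and
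\[
G = \bigl( SL(2, \Cset) \times T \times SO(3) \bigr) / \langle (-1, c, 1) \rangle,
\qquad r = r_1 + r_2 .
\]
Then $T \times SO(3)$ embeds in $G$, and $-1 = c$ in $G$. The subgroup $P$ is the
image of $P_0 \times T \times SO(2)$ and is closed. We take
$\tP = P_0 \times \Rset^4$, where $\Rset^4$ has the basis $u, v, w, h$, and
$\B(p, x) = (\mathrm{Re}\, \B_0(p), \rc_2^{-1}(x))$.

Choose $t \in SO(3)$ with $\Ad_t h = -h$. Then $\p_t = \p$, and $PtP = tP$ is a
closed embedded submanifold of $G$. The fiber $J_t^{-1}(0)$ consists of the pairs
$\bigl( (p, x'), (\pm p, x) \bigr)$, where $x'$ is obtained from $x$ by changing
the sign of the $u$-coordinate. Its two components map to the leaves
\[
L = t \, U \cdot SO(2) \qquad \text{and} \qquad cL .
\]
These are distinct because $c \notin U$, and $cL$ lies in the closure of $L$
because $U$ is dense in $T$. So for the orbit $\Orb$ of $0$, the set
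$M_\Orb = L \cup cL$ consists of two leaves, although it is connected as a subset
of $PtP$ and of $G$.
\end{example}

\end{document}
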